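\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\dg}{\partial_\infty\Gamma}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\calF}{\mathcal F}
\newcommand{\calK}{\mathcal K}
\newcommand{\sX}{\mathsf X}
\newcommand{\sZ}{\mathsf Z}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title[Limits of $k$--positive representations]{Limits of $k$--positive representations are $(k-1)$--positive}
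\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the degeneration theorem of Beyrer and Pozzetti for $k$--positive surface group representations, in a sharp form: every limit is $(k-1)$--positive, and every $k$--Anosov limit is $k$--positive. The main step is a uniform bound on eigenvalue gaps, which follows from the Cayley--Hamilton theorem and the monotonicity of one real function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\G$ be the fundamental group of a closed oriented surface of genus at least $2$, and $E$ a real vector space of dimension $d$. By work of Labourie \cite{Lab} and Fock--Goncharov \cite{FG}, Hitchin representations $\G\to\PGL(E)$ are Anosov and have a positive boundary curve in the manifold $\calF(E)$ of full flags. Beyrer and Pozzetti \cite{BP} introduced a larger class, in which positivity is only required in $k$--dimensional quotients and subspaces of $E$.

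To define it, let $\rho$ be $\{1,\dots,k\}$--Anosov, and write $x^j\in\Gr_j(E)$ for the value at $x\in\dg$ of its $j$--th boundary map. The \emph{projection} and the \emph{truncation} at $x$ are the curves, defined for $y\in\dg\setminus\{x\}$ by
\begin{align*}
\pi_{[x]}(y)&=([y^1],\dots,[y^{k-1}])\in\calF(E/x^{d-k}),\\
\pi_x(y)&=(y^{d-k+1}\cap x^k,\dots,y^{d-1}\cap x^k)\in\calF(x^k).
\end{align*}

\begin{defn}[\cite{BP}]
A $\{1,\dots,k\}$--Anosov representation is \emph{$k$--positive} if $\pi_{[x]}$ and $\pi_x$ are positive curves for all $x\in\dg$. For $k=1$ the condition on the curves is empty.
\end{defn}

Unlike the Hitchin condition, $k$--positivity can be lost in a limit. The main theorem of \cite{BP} limits the loss. It says that a limit of $k$--positive representations is always $(k-3)$--positive, that it is $(k-1)$--positive if it is irreducible or $(k-1)$--Anosov, and that it is $k$--positive if it is $k$--Anosov. The following result contains these three statements.

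\begin{thmA}\label{thm.A}
Suppose that $\rho_n\to\rho_0$ in $\Hom(\G,\PGL(E))$ and that $\rho_n$ is $k$--positive for all $n\geq1$.
\begin{enumerate}
\item The limit $\rho_0$ is $m$--positive for every $1\le m\le k-1$.
\item If $\rho_0$ is $k$--Anosov, it is $k$--positive.
\end{enumerate}
\end{thmA}

The index $k-1$ is optimal (Example \ref{ex.sharp}). We deduce Theorem \ref{thm.A} from a statement about a single root. It concerns Labourie's transversality property $H_j$ (Definition \ref{def.H}), which a $k$--positive representation has for all $j<k$.

\begin{thmA}\label{thm.B}
A limit $\rho_0$ of representations with property $H_j$ is $j$--Anosov. If $\rho_0$ is also $\{j-1,j+1\}$--Anosov, it has property $H_j$.
\end{thmA}

In the last section of \cite{BP} it is asked whether a sequence of $2$--positive representations can have a limit that is not $1$--Anosov. By Theorem \ref{thm.B} it cannot. For $j=1$, the second assertion was proved by Pozzetti--Sambarino--Wienhard \cite[Proposition 9.3]{PSW} when the limit curve of $\rho_0$ spans $E$. Beyrer and Pozzetti obtained it for all $j$, assuming that the sequence also has property $H_{d-j}$.

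The proof in \cite{BP} first constructs boundary maps for the limit, by means of a general theorem on positively ratioed representations. It then combines the collar lemma of \cite{BPcollar} with a study of the irreducible factors of the limit. Collar lemmas are also the route to closedness of $\Theta$--positive representations in \cite{BGLPW}. We use none of these tools, and in particular we neither need nor reprove the theorem on positively ratioed representations. Our external inputs are three general facts on Anosov representations (Section \ref{s.anosov}) and the basic properties of positive tuples of flags (Section \ref{s.flags}).

\subsection*{Ideas in the proofs}
We prove an inequality for the representations $\rho_n$ that passes to the limit. Exterior powers reduce Theorem \ref{thm.B} to $j=1$. Property $H_1$ says that a certain quotient $t_x=\beta/\alpha$ of two linear forms is monotone along the limit curve. The key observation is that the maximum of any linear form on the limit curve is controlled by its maximum on a given arc (Lemma \ref{lem.CH}). The constant depends only on the norms of finitely many matrices, so it is uniform in $n$. Applied once to $\beta$ and once to $\alpha$, this shows that the functions $t_x$ are uniformly quasisymmetric. An element $\g$ rescales $t_{\g_-}$ by the ratio of its top two eigenvalues, so we get $\log|\lambda_1/\lambda_2|(\rho_n(\g))\ge c\,\ell(\g)$ with $c$ independent of $n$ and $\g$. By the characterization of Kassel--Potrie \cite{KP}, the limit is Anosov.

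For positivity, we write the projection $\pi_{[x]}$ as a path of unipotent matrices. In the limit its increments are totally nonnegative, and by Theorem \ref{thm.B} their superdiagonal entries are positive. A long product of such matrices is totally positive.

Several of these ideas have precedents. Farre--Pozzetti--Viaggi \cite{FPV}, building on work of Sullivan and Tholozan, study the maps $t_x$ for complex hyperconvex representations. They show that their images are uniform quasicircles, and they derive compactness results from bounds on the associated Teichm\"uller parameters. Our point is that, over $\R$, uniform quasisymmetry is automatic along a convergent sequence. Lemma \ref{lem.CH} is in the spirit of Tur\'an's inequalities for exponential sums \cite{Tur}. The doubling argument in Proposition \ref{prop.gap} is the usual proof that quasisymmetric maps are H\"older. The statement on long products is the unipotent form of the Gantmacher--Krein criterion for oscillatory matrices \cite{GK}. Lemmas \ref{lem.wedge} and \ref{lem.conv} come from \cite{PSW} and Proposition \ref{prop.pos} from \cite{BP}; we include proofs of all three.

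\subsection*{Structure of the paper}
Section \ref{s.prelim} contains the preliminaries, and Section \ref{s.H} the proof of Theorem \ref{thm.B}. Section \ref{s.kpos} treats positivity, and Section \ref{s.degen} proves Theorem \ref{thm.A}. Section \ref{s.ex} discusses sharpness.

\section{Preliminaries}\label{s.prelim}

\subsection{Notation}
We realize $\G$ as a cocompact lattice in $\PSL(2,\R)$ and identify $\dg$ with the oriented circle $\partial\mathbb H^2$, endowed with a round metric. The orientation orders each interval $\dg\setminus\{x\}$. A nontrivial $\g\in\G$ has translation length $\ell(\g)$, attracting fixed point $\g_+$ and repelling fixed point $\g_-$. The pairs $(\g_+,\g_-)$ are dense in $\dg\times\dg$, and $\G$ acts cocompactly on triples of distinct points. Any sequence leaving every finite subset of $\G$ has a subsequence with $\g_i\to x$ and $\g_i^{-1}\to z$ in $\G\cup\dg$. In that case $\g_i^{-1}y\to z$ locally uniformly in $y\ne x$.

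We fix a Euclidean norm on $E$. The eigenvalues $\lambda_1,\dots,\lambda_d$ of a matrix are listed by non-increasing modulus. The ratios $|\lambda_j/\lambda_{j+1}|$ are continuous functions on $\PGL(E)$.

\subsection{Anosov representations}\label{s.anosov}
A $j$--Anosov representation $\rho$ has continuous equivariant boundary maps $x\mapsto x^j\in\Gr_j(E)$ and $x\mapsto x^{d-j}\in\Gr_{d-j}(E)$. They satisfy $x^j\oplus y^{d-j}=E$ for $x\neq y$, and they send $\g_+$ to the attracting fixed points of $\rho(\g)$. By density of fixed points, $x^i\subset x^j$ whenever $i<j$ and both are defined. Every representation counts as $0$-- and $d$--Anosov, with $x^0=\{0\}$ and $x^d=E$. We write $x^j_n$ for the boundary maps of $\rho_n$. The dual representation $\rho^\flat$ is $j$--Anosov when $\rho$ is, and its boundary maps are the annihilators of those of $\rho$.

We use the following facts, for $1\le j\le d-1$.
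\begin{enumerate}
\item[(A1)] A representation $\rho$ is $j$--Anosov if and only if there is $c>0$ such that $\log|\lambda_j/\lambda_{j+1}|(\rho(\g))\geq c\,\ell(\g)$ for all $\g\in\G$ \cite[Corollary 4.6 and Section 6]{KP}.
\item[(A2)] Being $j$--Anosov is an open condition, and the boundary maps depend continuously on the representation in the uniform topology \cite[Theorem 5.13]{GW}.
\item[(A3)] If $\rho$ is $j$--Anosov, $\g_i\to x$ and $\g_i^{-1}\to z$, then $\rho(\g_i)V\to x^j$, locally uniformly in $V\in\Gr_j(E)$ transverse to $z^{d-j}$ (\cite[Proposition 4.9 and Lemma A.6]{BPS}; see also \cite{CZZ}).
\end{enumerate}
In \cite{KP}, (A1) is stated with the stable word length, which is comparable to $\ell$, and with an additive constant, which disappears on taking powers of $\g$.

\begin{lem}[cf. {\cite[Theorem 7.1]{PSW}}]\label{lem.conv}
Let $\rho$ be $\{p,q,p+q\}$--Anosov, and assume that $a^p+b^q+c^{d-p-q}=E$ for all distinct $a,b,c\in\dg$. If $a_i\ne b_i$ both tend to $x$, then $a_i^p+b_i^q\to x^{p+q}$.
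\end{lem}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. Fix $c\neq x$. By cocompactness we may assume that $\g_i^{-1}(a_i,b_i,c)$ converges to a triple $(a,b,c')$ of distinct points, for suitable $\g_i\in\G$. Since $a_i$ and $b_i$ have the same limit, $\g_i$ leaves every finite set, so we may assume $\g_i\to x'$ and $\g_i^{-1}\to z$. If $x'\neq x$ we would get $a=b=z$. Thus $x'=x$, and hence $c'=z$. The subspaces $\rho(\g_i)^{-1}(a_i^p+b_i^q)$ converge to $a^p+b^q$, which is transverse to $z^{d-p-q}$. Now apply (A3).
\end{proof}

\subsection{Property $H_j$}
Let $1\le j\le d-1$, let $\rho$ be $\{j-1,j,j+1\}$--Anosov, and fix $x\in\dg$. Choose linear forms $\phi_1,\dots,\phi_{j+1}$ such that $x^{d-i}$ is the common kernel of $\phi_1,\dots,\phi_i$ for $i=j-1,j,j+1$. For $y\ne x$, the intersection $y^j\cap x^{d-j+1}$ is a line $\R w$ not contained in $x^{d-j}$. We obtain a continuous function
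$$t_x^j:\dg\setminus\{x\}\to\R,\qquad t_x^j(y)=\phi_{j+1}(w)/\phi_j(w).$$
It is an affine coordinate of the point $[w]\in\P(x^{d-j+1}/x^{d-j-1})$. Another choice of forms changes $t^j_x$ by an invertible affine map of $\R$. By equivariance, $t^j_{\g x}\circ\g$ also agrees with $t_x^j$ up to such a map.

\begin{defn}\label{def.H}
A $\{j-1,j,j+1\}$--Anosov representation has \emph{property $H_j$} if every $t_x^j$ is injective or, equivalently, strictly monotone.
\end{defn}

This restates the condition of \cite{Lab,BP} that $z^j+(y^j\cap x^{d-j+1})+x^{d-j-1}$ be direct for all distinct $x,y,z$. In particular, $H_1$ means that $y^1+z^1+x^{d-2}=E$.

\subsection{Exterior powers}

\begin{lem}[cf. {\cite[Proposition 8.11]{PSW}}]\label{lem.wedge}
A representation $\rho$ is $j$--Anosov if and only if $\wedge^j\rho$ is $1$--Anosov. If $\rho$ is $\{j-1,j,j+1\}$--Anosov, then $\wedge^j\rho$ is $\{1,2\}$--Anosov, and $\rho$ has property $H_j$ if and only if $\wedge^j\rho$ has property $H_1$.
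\end{lem}

\begin{proof}
We may assume $d\geq3$. The claims on the Anosov property follow from (A1) and the identities
$$\Big|\frac{\lambda_1}{\lambda_2}\Big|(\wedge^jg)=\Big|\frac{\lambda_j}{\lambda_{j+1}}\Big|(g),\qquad
\Big|\frac{\lambda_2}{\lambda_3}\Big|(\wedge^jg)=\min\Big\{\Big|\frac{\lambda_{j-1}}{\lambda_j}\Big|(g),\Big|\frac{\lambda_{j+1}}{\lambda_{j+2}}\Big|(g)\Big\},$$
in which undefined terms are omitted. With the $\phi_i$ as above, put
$$\alpha=\phi_1\wedge\dots\wedge\phi_{j-1}\wedge\phi_j,\qquad\beta=\phi_1\wedge\dots\wedge\phi_{j-1}\wedge\phi_{j+1}.$$
The boundary maps of $\wedge^j\rho$ of dimension $1$, codimension $1$ and codimension $2$ send $x$ to $\wedge^jx^j$, $\ker\alpha$ and $\ker\alpha\cap\ker\beta$. Indeed, these subspaces depend continuously on $x$, and at $x=\g_+$ they are the attracting fixed points of $\wedge^j\rho(\g)$.

Let $v\in\wedge^jy^j$ be the product of a basis of $y^j$ containing $w$. Since $\phi_i(w)=0$ for $i<j$, we have $\beta(v)/\alpha(v)=\phi_{j+1}(w)/\phi_j(w)$. So the function $t^1_x$ of $\wedge^j\rho$ is the function $t_x^j$ of $\rho$.
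\end{proof}

\section{Limits of representations with property $H_j$}\label{s.H}

We work with $j=1$ until the end of the section. Let $v_y$ be a unit vector in $y^1$. We abbreviate $t_x^1$ to $t_x$, so that
$$t_x(y)=\frac{\beta(v_y)}{\alpha(v_y)},\qquad\text{where }\ \ker\alpha=x^{d-1},\quad\ker\alpha\cap\ker\beta=x^{d-2}.$$
For $\phi\in E^*$ and a closed set $I\subset\dg$, put $\|\phi\|_I=\max_{y\in I}|\phi(v_y)|$. We fix a compact subset $\calK$ of $\Hom(\G,\PGL(E))$.

\subsection{Uniform eigenvalue gaps}

\begin{lem}\label{lem.CH}
For every $\epsilon>0$ there is $C=C(\calK,\epsilon)$ such that
$$\|\phi\|_{\dg}\le C\,\|\phi\|_I$$
for every $1$--Anosov $\rho\in\calK$, every $\phi\in E^*$ and every closed arc $I$ of length at least $\epsilon$.
\end{lem}

\begin{proof}
There are finitely many nondegenerate arcs such that any arc of length at least $\epsilon$ contains one of them. So we may fix $I$. Choose $\g_1,\g_2\in\G$ whose attracting points lie in the interior of $I$ and whose repelling points have disjoint neighbourhoods $O_1,O_2$. After replacing $\g_s$ by a power, we have $\g_s^i(\dg\setminus O_s)\subset I$ for all $i\geq1$ and $s=1,2$. By compactness there is $L$ such that, for all $\rho\in\calK$, each $\rho(\g_s)$ has a lift $g_s$ with $\|g_s\|=1$ and $\|g_s^{-1}\|\le L$.

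Given $y\in\dg$, choose $s$ with $y\notin O_s$ and put $g=g_s$. The Cayley--Hamilton theorem gives $\prod_{i=1}^d(\mathrm{Id}-\lambda_i(g)^{-1}g)=0$, and $|\lambda_i(g)^{-1}|\le L$. Expanding the product, we get
$$v_y=\sum_{i=1}^dc_i\,g^iv_y\qquad\text{with}\qquad\sum_{i=1}^d|c_i|\le(1+L)^d.$$
The vector $g^iv_y$ has norm at most $1$ and lies in the line $(\g_s^iy)^1$, where $\g_s^iy\in I$. Hence $|\phi(v_y)|\le(1+L)^d\|\phi\|_I$.
\end{proof}

\begin{lem}\label{lem.qs}
Let $\rho\in\calK$ have property $H_1$, and let $a<b<c$ in $\dg\setminus\{x\}$. If $x,a,b,c$ are at mutual distance at least $\epsilon$, then, with $C=C(\calK,\epsilon)$,
$$|t_x(a)-t_x(b)|\le C^2\,|t_x(c)-t_x(b)|.$$
\end{lem}

\begin{proof}
The inequality does not depend on the choice of $\alpha$ and $\beta$, so we may assume $\|\alpha\|_{\dg}=1$ and $t_x(b)=0$. For $y\in[b,c]$, monotonicity gives $|\beta(v_y)|\le|t_x(y)|\le|t_x(c)|$. Thus $\|\beta\|_{\dg}\le C|t_x(c)|$ by Lemma \ref{lem.CH}. By the same lemma, the arc from $x$ to $a$ contains a point $y$ with $|\alpha(v_y)|\geq1/C$. We have $y\ne x$ because $\alpha(v_x)=0$. So $y\le a<b$, and $|t_x(a)|\le|t_x(y)|\le C^2|t_x(c)|$.
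\end{proof}

\begin{prop}\label{prop.gap}
There is $c=c(\calK)>0$ such that $\log|\lambda_1/\lambda_2|(\rho(\g))\geq c\,\ell(\g)$ for all $\g\in\G$ and all $\rho\in\calK$ with property $H_1$.
\end{prop}

\begin{proof}
Let $\g\neq1$ and $x=\g_-$. Use an upper half-plane model in which $\g_-=\infty$, $\g_+=0$ and $\g(s)=e^{-\ell(\g)}s$. The function $f(s)=|t_x(s)-t_x(0)|$ is positive and increasing for $s>0$.

As $\g$ and $s>0$ vary, the quadruples $(\infty,0,s,2s)$ stay in one $\PSL(2,\R)$--orbit. Since $\G$ is cocompact, each has a $\G$--translate whose points are at mutual distance at least $\epsilon$, with $\epsilon>0$ depending only on $\G$. The inequality of Lemma \ref{lem.qs} is $\G$--invariant, so $f(s)\le C^2(f(2s)-f(s))$. That is,
$$f(2s)\geq\kappa f(s)\quad\text{for all }s>0,\qquad\kappa=1+C^{-2}.$$

A lift $g$ of $\rho(\g)$ acts by $\lambda_1$ on $E/x^{d-1}$ and by $\lambda_2$ on $x^{d-1}/x^{d-2}$. Hence $\alpha\circ g=\lambda_1\alpha$ and $\beta\circ g\in\lambda_2\beta+\R\alpha$, so that $t_x\circ\g-(\lambda_2/\lambda_1)t_x$ is constant. It follows that $f(e^{\ell(\g)}s)=|\lambda_1/\lambda_2|\,f(s)$. For every integer $p\geq1$ we obtain
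$$|\lambda_1/\lambda_2|^p=f(e^{p\ell(\g)})/f(1)\geq\kappa^{\lfloor p\ell(\g)/\log2\rfloor}.$$
Letting $p\to\infty$ gives the claim with $c=\log\kappa/\log2$.
\end{proof}

\subsection{Anosov limits}

\begin{prop}\label{prop.closed}
If the $\rho_n$ have property $H_1$ and converge to a $\{1,2\}$--Anosov representation $\rho_0$, then $\rho_0$ has property $H_1$.
\end{prop}

\begin{proof}
Fix $x$, and $a<b$ in $\dg\setminus\{x\}$. By (A2) we can choose unit forms $\alpha_n\to\alpha_0$ and $\beta_n\to\beta_0$ defining the function $t_x$ of $\rho_n$. We denote this function by $t_n$; then $t_n\to t_0$ pointwise. For a plane $P=\langle v,w\rangle$ put
$$A_n(P)=\frac{|\alpha_n(v)\beta_n(w)-\alpha_n(w)\beta_n(v)|}{\|v\wedge w\|}.$$
The continuous functions $A_n$ converge uniformly to $A_0$ on $\Gr_2(E)$, and $A_0$ is positive on planes transverse to $x_0^{d-2}$. By (A2) there is therefore $\delta>0$ such that $A_n(y^2_n)>\delta$ for all $y\in[a,b]$ and all large $n$.

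Fix such an $n$. By Lemma \ref{lem.conv} with $p=q=1$, and by compactness of $[a,b]$, we have $A_n(y_n^1+z_n^1)>\delta$ whenever $y\neq z$ in $[a,b]$ are close enough. For such points, with unit vectors $v_y\in y^1_n$ and $v_z\in z^1_n$,
$$|t_n(y)-t_n(z)|=\frac{A_n(y_n^1+z_n^1)\,\|v_y\wedge v_z\|}{|\alpha_n(v_y)\alpha_n(v_z)|}\geq\delta\sin\angle(y_n^1,z_n^1).$$
Sum this over a fine partition of $[a,b]$. Since $t_n$ is monotone and $\sin\angle$ is a distance on $\P(E)$, we get $|t_n(a)-t_n(b)|\geq\delta\sin\angle(a_n^1,b_n^1)$. This inequality passes to the limit. The lines $a_0^1$ and $b_0^1$ are distinct, as only the first lies in $a_0^{d-1}$. Hence $t_0(a)\neq t_0(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
By Lemma \ref{lem.wedge} we may assume $j=1$. Apply Proposition \ref{prop.gap} to the compact set $\calK=\{\rho_n:n\geq0\}$. For each $\g$, the resulting inequality passes to the limit, so $\rho_0$ is $1$--Anosov by (A1). The second assertion is then Proposition \ref{prop.closed}.
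\end{proof}

\section{$k$--positive representations}\label{s.kpos}

\subsection{Positive tuples of flags}\label{s.flags}
A basis $e_1,\dots,e_m$ of a vector space determines the flags $\sZ^j=\langle e_1,\dots,e_j\rangle$ and $\sX^j=\langle e_{m-j+1},\dots,e_m\rangle$, and the group $U$ of upper triangular unipotent matrices. Each flag transverse to $\sZ$ is $u\sX$ for a unique $u\in U$. Let $\Delta_{I,J}$ be the minor with rows $I=\{i_1<\dots<i_p\}$ and columns $J=\{j_1<\dots<j_p\}$. It vanishes on $U$ unless $i_s\le j_s$ for all $s$, a relation that we write $I\le J$. The semigroup $U^{>0}$ is defined by the inequalities $\Delta_{I,J}>0$ for all $I\le J$.

A tuple of flags $(F_1,\dots,F_l,Z)$ is \emph{positive} if, in some basis, $Z=\sZ$ and $F_i=u_i\sX$, with all the \emph{increments} $u_i^{-1}u_{i+1}$ in $U^{>0}$. A curve is \emph{positive} if it sends positively oriented tuples to positive tuples. The flags of a positive tuple are pairwise transverse, and positivity is preserved by cyclic permutations and by passing to subtuples \cite[Theorem 1.2 and Section 5]{FG}.

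A change of basis preserving $\sZ$ conjugates the increments by a diagonal matrix, and positive diagonal matrices normalize $U^{>0}$. So positivity can be tested in any basis with $Z=\sZ$, up to changing the signs of the basis vectors.

Positivity is also preserved by taking annihilators. Indeed, in the basis $(-1)^ie^*_{m+1-i}$ of the dual space, the annihilators of $\sZ$ and $u\sX$ are $\sZ$ and $u'\sX$, where $u'$ is the matrix of the inverse transpose of $u$. The map $u\mapsto u'$ is an automorphism of $U$, and by Jacobi's formula it permutes the minors $\Delta_{I,J}$ with $I\le J$.

\begin{lem}\label{lem.osc}
Let $F(y)=u(y)\sX$, where $u$ is a map from an open interval to $U$. Suppose that $(F(y_1),\dots,F(y_l),\sZ)$ is a limit of positive tuples whenever $y_1<\dots<y_l$. Then all these tuples are positive, provided that one of the following holds:
\begin{enumerate}
\item[(a)] each function $y\mapsto u(y)_{r,r+1}$ is injective;
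\item[(b)] the flags $F(y)$ are pairwise transverse.
\end{enumerate}
\end{lem}

\begin{proof}
Given $y_1<\dots<y_l$, insert $m^2$ further points between any two consecutive ones, and approximate the refined tuple by positive tuples. After moving these by linear maps tending to the identity, we may assume that their last flag is $\sZ$. Along a subsequence, the same change of signs puts all their increments in $U^{>0}$; we make this change. Then every increment $A=u(y)^{-1}u(z)$ of the refined tuple has nonnegative minors.

We claim that $A_{r,r+1}>0$ for all $r$. In case (a) this follows from $A_{r,r+1}=u(z)_{r,r+1}-u(y)_{r,r+1}\neq0$. In case (b), transversality of $A\sX$ and $\sX$ gives $A_{1m}>0$. The minors $\Delta_{\{1,r\},\{r,r+1\}}$ give $A_{1,r+1}\le A_{1r}A_{r,r+1}$, so $0<A_{1m}\le\prod_rA_{r,r+1}$.

Now $\Delta_{I,I}(A)=1$, and $\Delta_{I,I'}(A)=A_{r,r+1}>0$ if $I'$ is obtained from $I$ by replacing $r\in I$ with $r+1\notin I$. If $I\le J$, at most $m^2$ such replacements lead from $I$ to $J$, moving the largest index first. Each $u(y_i)^{-1}u(y_{i+1})$ is a product of $m^2+1$ of the matrices $A$. In the Cauchy--Binet expansion of its minor $\Delta_{I,J}$, all terms are therefore nonnegative and at least one is positive.
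\end{proof}

\subsection{Projections of $k$--positive representations}
Let $\rho$ be $\{1,\dots,m\}$--Anosov, with $2\le m\le d$. In $\calF(E/x^{d-m})$ consider
$$\pi^m_{[x]}(y)=([y^1],\dots,[y^{m-1}]),\qquad Z^m_x=([x^{d-m+1}],\dots,[x^{d-1}]).$$
These flags are transverse for $y\ne x$. In a basis with $Z_x^m=\sZ$ we can thus write $\pi^m_{[x]}(y)=u(y)\sX$. The column of $u(y)$ of index $m-j+1$ spans $[y^j\cap x^{d-j+1}]$. Taking $\phi_i=e^*_{m+1-i}$ in the definition of $t^j_x$, we find
\begin{equation}\label{eq.super}
u(y)_{m-j,\,m-j+1}=t_x^j(y)\qquad(1\le j<m).
\end{equation}

The annihilator of the truncation $\pi_x(y)$ of $\rho$ is the projection $\pi_{[x]}(y)$ of $\rho^\flat$. So a $\{1,\dots,k\}$--Anosov representation $\rho$ is $k$--positive if and only if the projections $\pi^k_{[x]}$ of both $\rho$ and $\rho^\flat$ are positive. In particular $\rho^\flat$ is $k$--positive when $\rho$ is.

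\begin{prop}[cf. \cite{BP}]\label{prop.pos}
Let $\rho$ be $k$--positive, $k\geq2$. Then $\rho$ has property $H_j$ for all $1\le j<k$. Moreover, for $2\le m\le k$ and $y_1<\dots<y_l$ in $\dg\setminus\{x\}$, the tuple
\begin{equation}\label{eq.tuple}
\big(\pi^m_{[x]}(y_1),\dots,\pi^m_{[x]}(y_l),Z^m_x\big)
\end{equation}
is positive.
\end{prop}

\begin{proof}
First let $m=k$. For distinct $a,b,c$ the flags $\pi^k_{[b]}(a)$ and $\pi^k_{[b]}(c)$ are transverse, which means that $a^j+b^{d-k}+c^{k-j}=E$ for $1\le j<k$. By Lemma \ref{lem.conv}, $y^j+x^{d-k}\to x^{d-k+j}$ as $y\to x$, that is, $\pi^k_{[x]}(y)\to Z^k_x$. So \eqref{eq.tuple} is the limit of the positive tuples $(\pi^k_{[x]}(y_1),\dots,\pi^k_{[x]}(y_l),\pi^k_{[x]}(y))$ as $y>y_l$ tends to $x$. It is positive by Lemma \ref{lem.osc}(b).

In particular the superdiagonal entries of $u(y_1)^{-1}u(y_2)$ are nonzero. By \eqref{eq.super}, this is property $H_j$ for all $j<k$.

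Finally, passing from $E/x^{d-k}$ to its quotient $E/x^{d-m}$ replaces $u(y)$ by its lower right $m\times m$ block. This operation is a homomorphism and preserves the positivity of minors, so \eqref{eq.tuple} is positive for all $m\le k$.
\end{proof}

\section{Degenerations of $k$--positive representations}\label{s.degen}

\begin{proof}[Proof of Theorem \ref{thm.A}]
By Proposition \ref{prop.pos} the $\rho_n$ have property $H_j$ for all $j<k$. By Theorem \ref{thm.B}, $\rho_0$ is $\{1,\dots,k-1\}$--Anosov. Both parts of the theorem thus follow once we show: if $m\le k$ and $\rho_0$ is $\{1,\dots,m\}$--Anosov, then $\rho_0$ is $m$--positive. This is clear for $m=1$, so let $m\geq2$.

By the second assertion of Theorem \ref{thm.B}, $\rho_0$ has property $H_j$ for all $j<m$. Fix $x\in\dg$ and a complement $W$ of $x_0^{d-m}$ in $E$. For $n=0$ and for large $n$, identify $E/x_n^{d-m}$ with $W$. By (A2), each tuple \eqref{eq.tuple} for $\rho_0$ is the limit of the corresponding tuples for $\rho_n$, which are positive by Proposition \ref{prop.pos}. By \eqref{eq.super} and the properties $H_j$, condition (a) of Lemma \ref{lem.osc} holds. So the tuples \eqref{eq.tuple} for $\rho_0$ are positive.

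Dropping the last flag and permuting cyclically, we see that the projection $\pi^m_{[x]}$ of $\rho_0$ is a positive curve. The same argument applies to $\rho_n^\flat\to\rho_0^\flat$, and therefore $\rho_0$ is $m$--positive.
\end{proof}

\section{Examples and remarks}\label{s.ex}

The following special case of an example in \cite{BP} shows that Theorem \ref{thm.A}(1) cannot be improved. It is not used above.

\begin{example}\label{ex.sharp}
Lift $\G$ to $\mathsf{SL}(2,\R)$, and let $\eta$ be its composition with the irreducible representation of dimension $2k$. Choose a homomorphism $\chi:\G\to\R$ with $\sup_{\g\ne1}|\chi(\g)|/\ell(\g)=1/2$, and put $\rho_s=\eta\oplus e^{s\chi}$ for $s\in[0,1]$. The two middle eigenvalues of $\eta(\g)$ have moduli $e^{\pm\ell(\g)/2}$, so for $\chi(\g)\geq0$ we have
$$\log|\lambda_k/\lambda_{k+1}|(\rho_s(\g))=\ell(\g)/2-s\chi(\g).$$
For $s<1$, the representation $\rho_s$ is $\{1,\dots,k\}$--Anosov by (A1). Its projections and truncations are those of the Hitchin representation $\eta$, so it is $k$--positive. By (A1) again, the limit $\rho_1$ is not $k$--Anosov.
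\end{example}

\begin{remark}
Lemma \ref{lem.CH} also holds over $\mathbb C$, but Theorem \ref{thm.B} does not. Quasi-Fuchsian representations into $\PSL(2,\mathbb C)$ satisfy the complex version of $H_1$ and have limits that are not Anosov. The step that fails is Lemma \ref{lem.qs}, which uses that a continuous injective real function on an interval is monotone.
\end{remark}

\end{document}
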